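\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Psa}{\Psi^0_{\mathrm{sa}}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\Op}{Op}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1.} \emph{#2}\smallskip}

\begin{document}

\title{Convexity and the spectral theory of operators of order zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral theory of self-adjoint pseudodifferential operators of order zero, developed by Colin de Verdi\`ere and Saint-Raymond, rests on the existence of an escape function. This hypothesis is known to be generic on surfaces. We prove that in higher dimensions it is dense but not generic. Specifically, every such operator on a closed manifold is a norm limit of operators which have an escape function at all but finitely many energies, whereas in dimension $>2$ there are $C^2$-open sets of symbols with no escape function on a whole interval of energies. The first statement comes from a $C^0$-density theorem for contact Morse functions. We also prove that an escape function exists if and only if the propagator satisfies a uniform lower bound on Sobolev growth. As an application, operators whose essential spectrum is purely absolutely continuous are norm dense.
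\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Operators of order zero}

A positive commutator is the analyst's usual certificate that a wave must leave every compact part of phase space. On a closed manifold the only way out is towards high frequencies, and this is the route taken by internal waves in a stratified fluid when they concentrate on an attractor. Colin de Verdi\`ere and Saint-Raymond \cite{CSR} explained the phenomenon by applying Mourre's theory \cite{Mo} to self-adjoint pseudodifferential operators of order zero.

Throughout the paper $X$ is a closed connected Riemannian manifold of dimension $d\geq 2$. We write $\Psi^m$ for the classical scalar pseudodifferential operators of order $m$ on $X$, and $\Psa$ for the elements of $\Psi^0$ which are self-adjoint on $L^2(X)$. The principal symbol $p$ of $P\in\Psa$ is a real function on $T^*X\setminus 0$ which is homogeneous of degree $0$, or equivalently a function on the cosphere bundle $S^*X$. Its range is the essential spectrum $\ess(P)$; see \cite[\S 2]{CdV}. The theory depends on the following notion.

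\begin{definition}[\cite{CdV}]
An \emph{escape function} for $p$ at the energy $\omega\in\R$ is a smooth function $k:T^*X\setminus 0\to\R$, homogeneous of degree $1$, such that $\{p,k\}>0$ on $p^{-1}(\omega)$.
\end{definition}

The case of surfaces is well understood. Colin de Verdi\`ere \cite[\S 6]{CdV} showed that an escape function exists when the Hamiltonian flow induces a Morse--Smale foliation on the energy level in $S^*X$. Following a remark of Courte, he observed that this condition is $C^\infty$-generic by Giroux's work \cite{Gi91} on surfaces in contact $3$-manifolds. Under Morse--Smale assumptions Dyatlov and Zworski \cite{DZ} gave a microlocal description of forced waves. A similar genericity argument on the $3$-sphere is used by Langella, Maspero, and Rotolo \cite{LMR} to prove Sobolev growth for the resonant harmonic oscillator in the plane.

Much less is known when $d>2$. The consequences of an escape function are worked out in \cite{CdV} in all dimensions, and its existence is reformulated there in terms of an attractor and a repellor. To our knowledge it has remained open how restrictive the hypothesis is: does it hold generically, and can it at least be achieved by a small perturbation? We answer both questions. The answers involve two notions from contact topology, due to Giroux \cite{Gi91} and to Eliashberg and Gromov \cite{EG}, respectively.

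\begin{definition}
Let $(M,\xi)$ be a cooriented contact manifold. A closed hypersurface in $M$ is \emph{convex} if some contact vector field is everywhere transverse to it. A Morse function on $M$ is a \emph{contact Morse function} if some contact vector field is gradient-like for it.
\end{definition}

\subsection{Main results}

Our first result says that an escape function is not an artifact of the method: its existence can be read off from the propagator. Let $\Lambda=(1+\Delta)^{1/2}$, let $\|u\|_s=\|\Lambda^su\|_{L^2}$ be the norm of the Sobolev space $H^s$, and let $\one_I(P)$ be the spectral projection of $P$ associated with $I\subset\R$.

\begin{definition}\label{def:estimates}
Let $P\in\Psa$ and $\omega\in\R$.
\begin{enumerate}
\item $P$ satisfies a \emph{Mourre estimate} at $\omega$ if there are a formally self-adjoint $K\in\Psi^1$, an open interval $I\ni\omega$, a constant $c>0$, and a compact operator $R$ such that
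\begin{equation}\label{eq:mourre}
\one_I(P)\,i[P,K]\,\one_I(P)\geq c\,\one_I(P)+R .
\end{equation}
\item $P$ satisfies a \emph{cascade estimate} at $\omega$ if there are a function $\chi\in C_c^\infty(\R)$ with $\chi(\omega)=1$, a finite-dimensional subspace $F\subset L^2(X)$, and a constant $C>0$ such that
\begin{equation}\label{eq:cascade}
|t|\,\|\chi(P)u\|_0^2\leq C\left(\|u\|_{1/2}^2+\|e^{-itP}u\|_{1/2}^2\right)
\end{equation}
for all $t\in\R$ and all $u\in H^{1/2}$ which are $L^2$-orthogonal to $F$.
\end{enumerate}
\end{definition}

In words, \eqref{eq:cascade} says that the mean frequency of a wave with energy near $\omega$ grows at least linearly in time, uniformly in the initial condition.

\begin{theorem}\label{thm:criterion}
Let $P\in\Psa$ have principal symbol $p$, and let $\omega\in\R$. The following are equivalent:
\begin{enumerate}
\item $\omega$ is a regular value of $p$ and the hypersurface $p^{-1}(\omega)\subset S^*X$ is convex;
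\item $p$ has an escape function at $\omega$;
\item $P$ satisfies a Mourre estimate at $\omega$;
\item $P$ satisfies a cascade estimate at $\omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
The equivalence of (1) and (2) is a matter of comparing definitions, and $(2)\Rightarrow(3)$ is in \cite{CSR,CdV}. That Mourre estimates force Sobolev growth is also known; see Maspero \cite{Ma}. The point of the theorem is the implication $(4)\Rightarrow(2)$.
\end{remark}

Giroux \cite{Gi02} proved that every closed contact manifold carries a contact Morse function. We need to know that there are many more.

\begin{theorem}\label{thm:morse}
On any closed cooriented contact manifold, every continuous function is a uniform limit of contact Morse functions.
\end{theorem}

We can now state the answers to the two questions.

\begin{theorem}\label{thm:dense}
Let $d\geq2$. For every $P\in\Psa$ and $\ve>0$ there is $P'\in\Psa$ with $\|P'-P\|_{L^2\to L^2}<\ve$ whose principal symbol $p'$ is a Morse function on $S^*X$ and admits a single function $k$ which is an escape function at every regular value. In particular, $P'$ satisfies the conditions of Theorem~\ref{thm:criterion} at all but finitely many energies.
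\end{theorem}

\begin{theorem}\label{thm:robust}
Let $d\geq 3$. For every $P\in\Psa$ and $\ve>0$ there are $P'\in\Psa$ with $\|P'-P\|_{L^2\to L^2}<\ve$ and a $C^2$-neighborhood $\mathcal U\subset C^\infty(S^*X)$ of its principal symbol with the following property: every operator in $\Psa$ whose principal symbol lies in $\mathcal U$ violates the conditions of Theorem~\ref{thm:criterion} at every $\omega\in\ess(P)$.
\end{theorem}

Thus the genericity theorem for surfaces has no analog on any manifold of higher dimension.

\begin{remark}
The proofs use two substantial results from contact topology. Theorem~\ref{thm:morse} relies on the convex hypersurface theory of Honda and Huang, in the form given by Breen, Christian, Honda, and Huang \cite{BCHH}. Theorem~\ref{thm:robust} relies on the robustly non-convex hypersurfaces of Chaidez \cite{Ch}. The statements that we use are Theorems~\ref{thm:HH} and \ref{thm:chaidez} below.
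\end{remark}

\subsection{Applications}

Theorem~\ref{thm:dense} has the following two consequences, whose statements involve no dynamics.

\begin{corollary}\label{cor:ac}
The operators $P\in\Psa$ whose spectrum is purely absolutely continuous on the whole closed interval $\ess(P)$ are norm dense in $\Psa$.
\end{corollary}

\begin{corollary}\label{cor:growth}
A norm dense set of operators $P\in\Psa$ has, in addition to the property in Corollary~\ref{cor:ac}, the following one. Let $s\geq\frac12$ and suppose that $u\in H^s$ is not in the closed span of the eigenfunctions of $P$. Then there are $c,C>0$ such that
\[
c\,|t|^s\leq\|e^{-itP}u\|_s\leq C\,|t|^s\qquad\text{for all sufficiently large }|t|.
\]
\end{corollary}

\begin{remark}
The operators that we construct have an escape function and no eigenvalue at every regular value in the range of their symbol. Hence the results of \cite[\S\S 4--5]{CdV} on forced waves apply to them at all but finitely many forcing frequencies in that range. On the other hand, Theorem~\ref{thm:robust} rules out the estimates \eqref{eq:mourre} and \eqref{eq:cascade} but does not determine the spectral type. We do not decide whether absolute continuity is $C^\infty$-generic when $d>2$.
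\end{remark}

\medskip\noindent
\emph{Organization.} Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}. Section~\ref{sec:approx} proves Theorems~\ref{thm:morse} and \ref{thm:dense}, and Section~\ref{sec:robust} proves Theorem~\ref{thm:robust}. The corollaries are derived in Section~\ref{sec:ac}.

\section{A spectral criterion for convexity}\label{sec:criterion}

In this section we prove Theorem~\ref{thm:criterion}. After identifying (1) with (2), we establish the implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(2)$.

\subsection{Homogeneous Hamiltonians}\label{subsec:homog}

In canonical coordinates $(x,\eta)$ we write $H_a=\partial_\eta a\cdot\partial_x-\partial_xa\cdot\partial_\eta$ and $\{a,b\}=H_ab$. With this convention the principal symbol of $i[A,B]$ is $\{a,b\}$.

Let $(M,\xi)$ be a cooriented contact manifold. We view functions on $M$ as functions of degree $0$ on its symplectization, which is $T^*X\setminus0$ when $M=S^*X$. If $k$ is a function of degree $1$ on the symplectization, then $H_k$ descends to a contact vector field $V_k$ on $M$, and $k\mapsto V_k$ is a bijection onto the space of contact vector fields. In particular, contact vector fields can be extended and cut off by doing the same to their Hamiltonians. We have $V_kr=\{k,r\}$ for every $r\in C^\infty(M)$. Since $\{\beta(r),r\}=0$ for every $\beta\in C^\infty(\R)$, the Leibniz rule gives
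\begin{equation}\label{eq:cutoff}
V_{\beta(r)k}\,r=\beta(r)\,V_kr .
\end{equation}

\begin{lemma}\label{lem:12}
Conditions (1) and (2) of Theorem~\ref{thm:criterion} are equivalent.
\end{lemma}

\begin{proof}
We have $\{p,k\}=-V_kp$. If $k$ is an escape function at $\omega$, then $V_kp<0$ on $p^{-1}(\omega)$, so $\omega$ is a regular value and $V_k$ is transverse to the level. Conversely, suppose that a contact vector field is transverse to a regular level. Multiply its Hamiltonian by a smooth function which equals $+1$ or $-1$ near each component of the level. For the appropriate signs the result $k$ satisfies $V_kp<0$ on $p^{-1}(\omega)$.
\end{proof}

\subsection{Positive commutators}

We first record some bounds on the propagator. Since $P$ is bounded on every $H^s$, the curve $u(t)=e^{-itP}u$ is smooth in $H^s$ whenever $u\in H^s$. For a positive integer $s$ we have $[\Lambda^s,P]\in\Psi^{s-1}$, and Duhamel's formula for $\Lambda^su(t)$ gives
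\[
\|u(t)\|_s\leq\|u\|_s+C_s\left|\int_0^t\|u(\tau)\|_{s-1}\,d\tau\right| .
\]
By induction and interpolation,
\begin{equation}\label{eq:upper}
\|u(t)\|_1\leq\|u\|_1+C|t|\,\|u\|_0,\qquad
\|u(t)\|_s\leq C_s(1+|t|)^s\|u\|_s\quad(s\geq0).
\end{equation}
By Fourier inversion it follows that $\chi(P)$ is bounded on $H^s$ for all $\chi\in C_c^\infty(\R)$ and $s\geq 0$.

Let $K\in\Psi^1$ be formally self-adjoint. It is essentially self-adjoint on $C^\infty(X)$, by Nelson's commutator theorem with comparison operator $\Lambda$. The operator $P$ preserves this core, and $[P,K]$ and $[[P,K],K]$ belong to $\Psi^0$ and are therefore bounded. Hence $P$ is of class $C^2(K)$ and Mourre's theorem applies.

\begin{theorem}[{Mourre \cite{Mo}; see also \cite[Chapter 7]{ABG}}]\label{thm:mourre}
If \eqref{eq:mourre} holds, then $P$ has no singular continuous spectrum in $I$, and each of its eigenvalues in $I$ has finite multiplicity.
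\end{theorem}

\begin{lemma}\label{lem:23}
If $p$ has an escape function at $\omega$, then $P$ satisfies a Mourre estimate at $\omega$.
\end{lemma}

\begin{proof}
Let $K$ be a formally self-adjoint quantization of the escape function $k$. By the compactness of $S^*X$ there are $c,C>0$ such that $\{p,k\}+C(p-\omega)^2-2c$ is everywhere positive. Let $Q\in\Psi^0$ quantize its square root. Then
\[
i[P,K]+C(P-\omega)^2-2c=Q^*Q+R_0,
\]
where $R_0\in\Psi^{-1}$ is compact. Take $I=(\omega-\delta,\omega+\delta)$ with $C\delta^2\leq c$ and multiply on both sides by $\one_I(P)$.
\end{proof}

\begin{lemma}\label{lem:34}
If $P$ satisfies a Mourre estimate at $\omega$, then it satisfies a cascade estimate at $\omega$ with $F=\ker(P-\omega)$.
\end{lemma}

\begin{proof}
The space $F$ is finite-dimensional by Theorem~\ref{thm:mourre}. Let $B=i[P,K]$, and let $E_\delta$ be the spectral projection of $P$ associated with $(\omega-\delta,\omega+\delta)\setminus\{\omega\}$. As $\delta\to0$ we have $E_\delta\to0$ strongly, and hence $\|E_\delta RE_\delta\|\to0$. We may therefore fix $\delta$ such that $E_\delta BE_\delta\geq\frac c2E_\delta$.

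Choose $\chi$ supported in $(\omega-\delta,\omega+\delta)$ with $\chi(\omega)=1$. If $u\in H^{1/2}$ is orthogonal to $F$, then $v(t)=\chi(P)e^{-itP}u$ is a smooth curve in $H^{1/2}$ which lies in the range of $E_\delta$. Using the pairing of $H^{-1/2}$ with $H^{1/2}$, we obtain
\[
\frac{d}{dt}\langle Kv(t),v(t)\rangle=\langle Bv(t),v(t)\rangle\geq\frac c2\,\|\chi(P)u\|_0^2 .
\]
On the other hand, $|\langle Kv(t),v(t)\rangle|\leq C\|v(t)\|_{1/2}^2\leq C'\|e^{-itP}u\|_{1/2}^2$. Integrating between $0$ and $t$ gives \eqref{eq:cascade}.
\end{proof}

\subsection{Wave packets}

We now turn the cascade estimate into an inequality for classical trajectories. Let $\rho(x,\eta)=|\eta|$.

\begin{lemma}\label{lem:classical}
Suppose that \eqref{eq:cascade} holds with constant $C$. Then every trajectory $\gamma:[0,T]\to T^*X\setminus0$ of $H_p$ contained in $p^{-1}(\omega)$ satisfies
\begin{equation}\label{eq:classical}
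T\leq C\big(\rho(\gamma(0))+\rho(\gamma(T))\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a quantization $\Op$ on $X$. For $a\in C_c^\infty(T^*X\setminus0)$ and $0<h\leq1$ let $\Op_h(a)=\Op(a(x,h\eta))$. The symbols $h^{-2}a(x,h\eta)$ form a bounded family of order $2$, and $p$ has degree $0$. Hence the symbolic calculus gives
\begin{equation}\label{eq:comm}
i[P,\Op_h(a)]=h\Op_h(\{p,a\})+O_{L^2\to L^2}(h^2),
\end{equation}
uniformly for $a$ in a bounded subset of $C_c^\infty(T^*X\setminus0)$.

Write $\gamma(0)=(x_0,\eta_0)$ in a chart, choose a nonzero $\theta\in C_c^\infty(\R^d)$, and let $u_h$ be the $L^2$-normalization of
\[
\theta\big((x-x_0)/\sqrt h\big)\,e^{ix\cdot\eta_0/h}.
\]
As $h\to0$ these wave packets have the following standard properties (cf.\ \cite[Chapter 5]{Zw}): they tend weakly to $0$ in $L^2$, they satisfy $\|u_h\|_1=O(h^{-1})$ and $\|(P-\omega)u_h\|_0\to0$, and $\langle\Op_h(a)u_h,u_h\rangle\to a(\gamma(0))$ for every $a$. In particular, $\|\chi(P)u_h\|_0\to1$.

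\step{1}{Propagation up to time $T/h$.}

Let $\Phi_s$ be the local flow of $H_p$. If $a$ is supported sufficiently close to $\gamma(0)$, then $a_s=a\circ\Phi_{-s}$, $s\in[0,T]$, is a smooth family in $C_c^\infty(T^*X\setminus0)$ with $\partial_sa_s=-\{p,a_s\}$. By \eqref{eq:comm},
\[
\frac{d}{ds}\big\langle\Op_h(a_s)e^{-isP/h}u_h,\,e^{-isP/h}u_h\big\rangle=O(h).
\]
Hence $w_h=e^{-iTP/h}u_h$ satisfies $\langle\Op_h(b)w_h,w_h\rangle\to b(\gamma(T))$ for all $b$ supported near $\gamma(T)$. Any semiclassical measure of the family $w_h$ is nonnegative and has mass at most $1$, so it must be the Dirac mass at $\gamma(T)$.

\step{2}{The mean frequency.}

Let $\nu_h$ be the spectral measure of $h\Lambda$ in the state $w_h$. For $\psi\in C_c^\infty((0,\infty))$ we have $\psi(h\Lambda)=\Op_h(\psi\circ\rho)+O_{L^2\to L^2}(h)$. By Step 1 the probability measures $\nu_h$ converge weakly to the Dirac mass at $\rho(\gamma(T))$. Their second moments $h^2\|w_h\|_1^2$ are bounded, by the first inequality in \eqref{eq:upper}. Hence their first moments converge. The same argument applies with $T$ replaced by $0$, and we obtain
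\begin{equation}\label{eq:means}
h\|w_h\|_{1/2}^2\to\rho(\gamma(T)),\qquad h\|u_h\|_{1/2}^2\to\rho(\gamma(0)).
\end{equation}

\step{3}{The orthogonality condition.}

Let $f_1,\dots,f_m$ be a basis of $F$. Since $C^\infty(X)$ is dense in $L^2(X)$, there are $g_1,\dots,g_m\in C^\infty(X)$ with $\langle g_j,f_l\rangle=\delta_{jl}$. Set $r_h=\sum_j\langle u_h,f_j\rangle g_j$, so that $u_h-r_h$ is orthogonal to $F$. The coefficients of $r_h$ tend to $0$. Hence $\|r_h\|_{1/2}\to0$, and \eqref{eq:upper} gives $h\|e^{-iTP/h}r_h\|_{1/2}^2\to0$.

Finally apply \eqref{eq:cascade} to $u_h-r_h$ with $t=T/h$, multiply by $h$, and let $h\to0$. In view of \eqref{eq:means} the result is \eqref{eq:classical}.
\end{proof}

\subsection{Construction of the escape function}

The following averaging argument is modeled on Lewowicz's construction \cite{Le} of Lyapunov quadratic forms for Anosov systems.

\begin{lemma}\label{lem:escape}
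If \eqref{eq:classical} holds for all trajectories in $p^{-1}(\omega)$, then $p$ has an escape function at $\omega$.
\end{lemma}

\begin{proof}
The vector field $Y=\rho H_p$ on $T^*X\setminus0$ is invariant under dilations and preserves $p$. The function $Y\log\rho$ has degree $0$ and is therefore bounded. Hence $Y$ has a complete flow $\Theta_\tau$ which commutes with dilations.

For $z\in p^{-1}(\omega)$ and $\tau>0$ let
\[
G_z(\tau)=\int_{-\tau}^{\tau}\rho(\Theta_\sigma z)\,d\sigma .
\]
The segment $\{\Theta_\sigma z:|\sigma|\leq\tau\}$ is a trajectory of $H_p$ of duration $G_z(\tau)$, and
\[
G_z'(\tau)=\rho(\Theta_\tau z)+\rho(\Theta_{-\tau}z).
\]
Thus \eqref{eq:classical} reads $G_z\leq CG_z'$. Since $Y\log \rho$ is bounded, $G_z(1)\geq c_0\rho(z)$ for some $c_0>0$ which is independent of $z$. It follows that
\[
G_z'(\tau)\geq C^{-1}G_z(\tau)\geq C^{-1}c_0\,e^{(\tau-1)/C}\rho(z)\qquad(\tau\geq1).
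\]
We can therefore fix $\tau_0$ such that $G_z'(\tau_0)\geq3\rho(z)$ for all $z\in p^{-1}(\omega)$. Define
\[
k=\int_0^{\tau_0}\big(\rho\circ\Theta_\sigma-\rho\circ\Theta_{-\sigma}\big)\,d\sigma .
\]
This function is smooth on $T^*X\setminus0$ and homogeneous of degree $1$, and
\[
\rho\,\{p,k\}=Yk=\rho\circ\Theta_{\tau_0}+\rho\circ\Theta_{-\tau_0}-2\rho .
\]
Hence $\{p,k\}\geq1$ on $p^{-1}(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Lemma~\ref{lem:12} gives $(1)\Leftrightarrow(2)$, Lemma~\ref{lem:23} gives $(2)\Rightarrow(3)$, Lemma~\ref{lem:34} gives $(3)\Rightarrow(4)$, and Lemmas~\ref{lem:classical} and \ref{lem:escape} give $(4)\Rightarrow(2)$.
\end{proof}

\section{Approximation by contact Morse functions}\label{sec:approx}

In this section we prove Theorem~\ref{thm:morse} and then quantize it to obtain Theorem~\ref{thm:dense}.

\subsection{Weinstein convex hypersurfaces}

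Let $\Sigma\subset(M^{2n+1},\ker\alpha)$ be a closed hypersurface transverse to a contact vector field $V$. The two regions $\{\pm\alpha(V)>0\}$ of $\Sigma$ are Liouville manifolds, and $\Sigma$ is called \emph{Weinstein convex} if both are Weinstein. We use this notion only through the following theorem.

\begin{theorem}[\cite{BCHH}]\label{thm:HH}\mbox{}
\begin{enumerate}
\item Every closed hypersurface in a contact manifold admits arbitrarily $C^0$-small perturbations which are Weinstein convex.
\item Let $N$ be a compact cooriented contact manifold whose boundary is Weinstein convex or empty. Then there is a contact Morse function $f:N\to[0,1]$ which has $\partial N=f^{-1}(0)$ as a regular level set.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.4]{BCHH}; Eliashberg and Pancholi \cite{EP} give another account of convex approximation. Part (2) is Giroux's theorem \cite{Gi02} in the closed case. The relative case is proved in \cite[\S 12]{BCHH}, where the conclusion is phrased in terms of partial open books. The proof there decomposes $N$ into three consecutive parts:
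\begin{itemize}
\item a collar of $\partial N$ with contact handles of index $\leq n$ attached;
\item a finite stack of bypasses, each of which is a pair of contact handles of indices $n$ and $n+1$; and
\item a contact handlebody, which consists of contact handles of index $\geq n+1$ once its contact vector field is reversed.
\end{itemize}
This is a contact handle decomposition of $N$ relative to $\partial N$, that is, a contact Morse function as in (2). See Sackel \cite{Sa} for the correspondence between contact handle decompositions and contact Morse functions.

\subsection{Construction of the approximation}

We cut $M$ into thin slabs along convex approximations of level sets, and turn the slabs alternately into hills and valleys. Because of this alternation, the gradient crosses the entire boundary of each slab in a single direction, as Theorem~\ref{thm:HH}(2) requires.

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
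It suffices to approximate a smooth function $p:M\to\R$. Fix $\ve>0$.

\step{1}{The slabs.}

Choose regular values $c_0<c_1<\dots<c_m$ of $p$ such that $c_0<\min p$, $c_m>\max p$, and $c_{j}-c_{j-1}<\ve$ for all $j$. For $0<\delta<\ve$ sufficiently small, the sets $U_j=\{|p-c_j|<\delta\}$ are disjoint product neighborhoods of the levels $p^{-1}(c_j)$.

By Theorem~\ref{thm:HH}(1) we can perturb $p^{-1}(c_j)$ inside $U_j$ to a Weinstein convex hypersurface $\Sigma_j$; here $\Sigma_0=\Sigma_m=\emptyset$. Each component of $\Sigma_j$ is homotopic in $U_j$ to the corresponding component of the level, and hence separates the two ends of its component of $U_j$. Consequently the $\Sigma_j$ cut $M$ into compact pieces $M_1,\dots,M_m$ with
\[
\partial M_j=\Sigma_{j-1}\sqcup\Sigma_j,\qquad |p-c_j|<2\ve\ \text{ on }M_j .
\]

By Theorem~\ref{thm:HH}(2) there are contact Morse functions $f_j:M_j\to[0,1]$ with $\partial M_j=f_j^{-1}(0)$. Their gradient-like contact vector fields $V_j$ point into $M_j$ along the boundary. Set
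\[
F_j=(-1)^jf_j,\qquad W_j=(-1)^jV_j,
\]
and extend them to a smooth function and a contact vector field on a neighborhood of $M_j$. Then $W_j$ is gradient-like for $F_j$ on $M_j$.

\step{2}{Gluing the vector fields.}

The hypersurface $\Sigma_j$ lies between a piece with odd index and a piece with even index; we label the corresponding objects by ``odd'' and ``ev''. Along $\Sigma_j$, both $W_{\mathrm{odd}}$ and $W_{\mathrm{ev}}$ point from the odd piece into the even piece. Hence there is a collar $\Sigma_j\times[-2,2]_r\subset U_j$ of $\Sigma_j=\{r=0\}$, with $r>0$ on the even side, on which
\[
W_{\mathrm{odd}}\,r>0,\qquad W_{\mathrm{ev}}\,r>0 .
\]
We take the collar so thin that $F_{\mathrm{odd}}$ and $F_{\mathrm{ev}}$ are defined and have no critical points on it.

Let $\beta:\R\to[0,1]$ be a smooth function which equals $0$ for $r\leq-1$ and $1$ for $r\geq1$. Let $k_{\mathrm{odd}}$ and $k_{\mathrm{ev}}$ be the Hamiltonians of the two vector fields. On the collar define $V=V_k$ and $F$ by
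\[
k=(1-\beta(r))\,k_{\mathrm{odd}}+\beta(r)\,k_{\mathrm{ev}},\qquad
F=(1-\beta(r))\,F_{\mathrm{odd}}+\beta(r)\,F_{\mathrm{ev}} .
\]
On the rest of $M_j$ put $V=W_j$ and $F=F_j$. We obtain a global contact vector field $V$ and a global smooth function $F$. By \eqref{eq:cutoff}, on each collar
\begin{equation}\label{eq:transverse}
Vr=(1-\beta(r))\,W_{\mathrm{odd}}\,r+\beta(r)\,W_{\mathrm{ev}}\,r>0 .
\end{equation}
Let $A$ be the union of the compact sets $\{|r|\leq1\}$ in all the collars. On $M\setminus A$ the vector field $V$ is gradient-like for $F$.

\step{3}{Adjusting the heights.}

Let $g_j=c_j+(-1)^j\ve$. Since consecutive $c_j$ differ by less than $\ve$, we have $g_{\mathrm{odd}}<g_{\mathrm{ev}}$ across every $\Sigma_j$. Hence there is a smooth function $g:M\to\R$ such that:
\begin{itemize}
\item $g=g_j$ on the part of $M_j$ outside the collars; and
\item on each collar, $g$ is a nondecreasing function of $r$ which goes from $g_{\mathrm{odd}}$ to $g_{\mathrm{ev}}$ and has positive derivative on $[-1,1]$.
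\end{itemize}
Then $|g-p|<3\ve$. By \eqref{eq:transverse}, $Vg\geq0$ on $M$ and $Vg>0$ on $A$.

Set $p'=g+\lambda F$ with $\lambda>0$. If $\lambda$ is small, then $|p'-p|<4\ve$, and $Vp'>0$ on $A$ by compactness. On $M\setminus A$ we have $Vp'\geq\lambda VF$, which is positive away from the critical points of the $F_j$. Near such a critical point, $p'=g_j+\lambda F_j$ and $V=W_j$. Therefore $p'$ is a Morse function and $V$ is gradient-like for it.
\end{proof}

\subsection{Quantization}

\begin{lemma}\label{lem:quantize}
Let $P\in\Psa$ have principal symbol $p$, and let $p'\in C^\infty(S^*X)$ be real with $\max|p'-p|<\ve$. Then there is $P'\in\Psa$ with principal symbol $p'$ and $\|P'-P\|_{L^2\to L^2}<\ve$.
\end{lemma}

\begin{proof}
Let $Q\in\Psa$ quantize $p'-p$. The distance from $Q$ to the compact operators is $\max|p'-p|$, so $Q=Q_0+R$ with $\|Q_0\|<\ve$ and $R$ compact. Let $\Pi_N$ be the spectral projection of $\Lambda$ associated with $[0,N]$, and set
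\[
P'=P+(1-\Pi_N)\,Q\,(1-\Pi_N).
\]
Since $\Pi_N$ is smoothing, $P'$ belongs to $\Psa$ and has principal symbol $p'$. Since $\|(1-\Pi_N)R\|\to0$, we have $\|P'-P\|<\ve$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Theorem~\ref{thm:morse} there is a contact Morse function $p'$ on $S^*X$ with $\max|p'-p|<\ve$. Write its gradient-like contact vector field as $V=-V_k$. Then $\{p',k\}=Vp'$ is positive away from the finitely many critical points of $p'$ in $S^*X$. Hence $k$ is an escape function at every regular value. Now apply Lemma~\ref{lem:quantize}.
\end{proof}

\section{Robust obstructions in dimension $>2$}\label{sec:robust}

In this section we prove Theorem~\ref{thm:robust} by planting small copies of the following hypersurface in all the energy levels at once.

\begin{theorem}[Chaidez \cite{Ch}]\label{thm:chaidez}
For each $n\geq2$ there are a closed hypersurface $\Sigma$ in the standard contact $\R^{2n+1}$ and a $C^2$-open neighborhood $\mathcal N$ of its inclusion map such that no embedding in $\mathcal N$ has convex image.
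\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
We have $\dim S^*X=2n+1$ with $n=d-1\geq2$. Let $e:\Sigma\times(-3,3)_r\to\R^{2n+1}$ be a bounded tubular neighborhood of $\Sigma$, so thin that $e(\cdot,r)\in\mathcal N$ for $|r|\leq1$. By Darboux's theorem and the contact dilations of $\R^{2n+1}$, the image of $e$ admits a contact embedding into every nonempty open subset of $S^*X$.

Let $p$ be the principal symbol of $P$ and let $\delta=\ve/5$. Choose distinct values $a_1,\dots,a_m\in\ess(P)$ such that the intervals $[a_j-\delta,a_j+\delta]$ cover $\ess(P)$. Since each $a_j$ is a value of $p$, there are pairwise disjoint nonempty open sets on which $|p-a_j|<\delta$. Place a contact copy $T_j$ of the image of $e$ in the $j$th set. Let $\beta_j:S^*X\to[0,1]$ be smooth, compactly supported in $T_j$, and equal to $1$ on $\{|r|\leq2\}$. Define
\[
p'=p+\sum_j\beta_j\cdot(a_j+\delta r-p).
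\]
Then $|p'-p|\leq4\delta<\ve$, and $p'=a_j+\delta r$ on $\{|r|\leq2\}\subset T_j$. Let $P'$ be given by Lemma~\ref{lem:quantize}.

Suppose that $p''$ is $C^2$-close to $p'$ and that $|\omega-a_j|\leq\delta$. By the implicit function theorem, the level $\{p''=\omega\}$ meets $\{|r|\leq2\}\subset T_j$ in the graph of a smooth function $\psi:\Sigma\to(-2,2)$. This function is $C^2$-close to the constant $(\omega-a_j)/\delta\in[-1,1]$, uniformly in $\omega$. The family $\{e(\cdot,r):|r|\leq1\}$ is a compact subset of the open set $\mathcal N$. Hence there is a $C^2$-neighborhood $\mathcal U$ of $p'$ such that the embedding $y\mapsto e(y,\psi(y))$ belongs to $\mathcal N$ for all $p''\in\mathcal U$, all $j$, and all such $\omega$.

An escape function for $p''$ at $\omega$ would give a contact vector field on $T_j$ transverse to this graph. After cutting off its Hamiltonian away from the graph, we could transfer it to $\R^{2n+1}$, contradicting Theorem~\ref{thm:chaidez}. Thus no $p''\in\mathcal U$ has an escape function at any $\omega\in\ess(P)$. The other conditions fail by Theorem~\ref{thm:criterion}.
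\end{proof}

\section{The density of absolutely continuous spectrum}\label{sec:ac}

It remains to prove Corollaries~\ref{cor:ac} and \ref{cor:growth}. A Mourre estimate still allows embedded eigenvalues and says nothing at the critical values of the symbol, so a further perturbation is needed.

\subsection{Removing embedded eigenvalues}

We use a Baire category argument in the spirit of Simon \cite{Si}, based on the following theorem on rank one perturbations.

\begin{theorem}[Gordon \cite{Go}; del Rio, Makarov, and Simon \cite{DMS}]\label{thm:rankone}
Let $A$ be a bounded self-adjoint operator with cyclic vector $g$. For a dense set of $t\in\R$, the operator $A+t\langle\cdot,g\rangle g$ has no eigenvalue in the spectrum of $A$.
\end{theorem}

Let $\mathcal S$ be the real Fr\'echet space of self-adjoint operators on $L^2(X)$ with smooth integral kernel.

\begin{lemma}\label{lem:eigen}
Let $P\in\Psa$ and $J=\ess(P)$. For a residual set of $S\in\mathcal S$, the operator $P+S$ has no eigenvalue in $J$.
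\end{lemma}

\begin{proof}
Fix an orthonormal basis $(e_m)$ of $L^2(X)$. For positive integers $m$ and $l$, let $\mathcal A_{m,l}$ be the set of $S\in\mathcal S$ for which there are $\lambda\in J$ and $\psi\in L^2(X)$ with
\[
(P+S)\psi=\lambda\psi,\qquad\|\psi\|_0\leq1,\qquad|\langle\psi,e_m\rangle|\geq1/l .
\]
The union of these sets consists of all $S$ such that $P+S$ has an eigenvalue in $J$. Each $\mathcal A_{m,l}$ is closed, by the compactness of $J$ and the weak compactness of the unit ball. It suffices to show that it has empty interior.

Suppose that $S_0$ is an interior point of $\mathcal A_{m,l}$, and let $A=P+S_0$. The spectrum of $A$ contains $J$. For each open interval $I$ with rational endpoints which meets this spectrum, the condition $\one_I(A)g=0$ defines a proper closed subspace of $C^\infty(X)$. By Baire's theorem there is $g\in C^\infty(X)$ which avoids all these subspaces and satisfies $\|g-e_m\|_0<1/l$. Let $\mathcal H$ be the cyclic subspace for $A$ generated by $g$. By the choice of $g$, the spectrum of $A|_{\mathcal H}$ equals that of $A$.

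For all small $t$ we have $S_0+t\langle\cdot,g\rangle g\in\mathcal A_{m,l}$. Hence $A_t=A+t\langle\cdot,g\rangle g$ has an eigenvector $\psi$ with eigenvalue in $J$ and with $\langle\psi,g\rangle\neq0$. Since $\mathcal H$ reduces $A_t$, the projection of $\psi$ to $\mathcal H$ is a nonzero eigenvector of $A_t|_{\mathcal H}$ with the same eigenvalue. This contradicts Theorem~\ref{thm:rankone}.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:ac}]
Given an operator in $\Psa$, approximate it by $P'$ as in Theorem~\ref{thm:dense}. By Lemma~\ref{lem:eigen} there is $S\in\mathcal S$ of arbitrarily small norm such that $P=P'+S$ has no eigenvalue in $J=\ess(P')=\ess(P)$.

The operators $P$ and $P'$ have the same principal symbol. By Theorem~\ref{thm:criterion}, $P$ satisfies a Mourre estimate at every regular value of this symbol. By Theorem~\ref{thm:mourre}, the singular continuous part of any spectral measure of $P$ is supported on the finite set of critical values, and therefore vanishes. Hence the spectrum of $P$ in $J$ is purely absolutely continuous.
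\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Let $P$ be as in the previous proof. The upper bound is \eqref{eq:upper}. By assumption the spectral measure of $u$ has a nonzero absolutely continuous part. Its support is an infinite subset of $J$, so it contains a regular value $\omega$ of the principal symbol.

Since $\ker(P-\omega)=0$, Lemma~\ref{lem:34} gives a cascade estimate at $\omega$ with $F=0$. Moreover $\chi(P)u\neq0$, because $\chi(\omega)=1$ and $\omega$ lies in the support of the spectral measure. Hence there is $c>0$ such that $\|e^{-itP}u\|_{1/2}^2\geq c|t|$ for large $|t|$. The lower bound now follows from the interpolation inequality
\[
\|v\|_{1/2}^{2s}\leq\|v\|_0^{2s-1}\,\|v\|_s\qquad(s\geq\tfrac12),
\]
applied to $v=e^{-itP}u$.
\end{proof}

\end{document}
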